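# Stable and unstable torus knots for the Möbius energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Kusner found a circle-invariant critical point of the Möbius energy in every torus knot class $\mathcal T(p,q)$, and conjectured that it is unstable whenever $p,q\ge3$. We prove this conjecture up to finitely many exceptions. We also prove that their trefoil is a strict local minimizer modulo Möbius transformations, even among curves that are only uniformly close to it. For O'Hara's energies $E_\alpha$ with $\alpha$ slightly above $2$, this produces a locally minimizing trefoil and a twofold symmetric saddle point.

## 1. Introduction

Numerical gradient flows of knot energies often come to rest at highly symmetric shapes. Kauffman [Ka] observed that the final shape of a trefoil depends on whether the flow starts from a $(2,3)$- or a $(3,2)$-curve. Kim and Kusner [KK] found that some symmetric critical knots survive small perturbations, while others do not. Palais' principle of symmetric criticality [Pa] explains why symmetric critical knots exist, but not which of them are stable.

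We study this question for O'Hara's energies [OH]
$$E_\alpha(\gamma)=\iint\Big(\frac1{|\gamma(s)-\gamma(t)|^\alpha}-\frac1{d_\gamma(s,t)^\alpha}\Big)|\gamma'(s)||\gamma'(t)|\,ds\,dt,\qquad \alpha\in[2,3),$$
where $d_\gamma$ is the intrinsic distance, and for their scale-invariant versions $S_\alpha=\mathscr L^{\alpha-2}E_\alpha$, where $\mathscr L$ is length.

The Möbius energy $E:=E_2$ is invariant under Möbius transformations [FHW], so it may be evaluated on curves in $\mathbb S^3\subset\mathbb C^2$. For coprime integers $2\le p<q$, exactly one of the torus knots
$$t\mapsto(r_1e^{ipt},r_2e^{iqt}),\qquad r_1,r_2>0,\quad r_1^2+r_2^2=1,$$
is $E$-critical; see [KK] and Section 2. We call it $\gamma_{p,q}$.

A critical knot is *unstable* if the energy has negative second derivative along some smooth variation. Kim and Kusner conjectured that $\gamma_{p,q}$ is unstable whenever $p\ge3$. Our main results are the following.

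**Theorem 1.1.** *The knot $\gamma_{p,q}$ is unstable for all but finitely many coprime pairs $3\le p<q$.*

**Theorem 1.2.** *The second variation of $E$ at the trefoil $\gamma_{2,3}$ is nonnegative, and it vanishes only on infinitesimal Möbius transformations and reparametrizations. Moreover, there is $\varepsilon>0$ such that every rectifiable curve $\gamma:\mathbb R/2\pi\mathbb Z\to\mathbb S^3$ with $\sup|\gamma-\gamma_{2,3}|<\varepsilon$ satisfies*
$$E(\gamma)\ge E(\gamma_{2,3})=74.41\ldots,$$
*with equality only if $\gamma$ is a reparametrized Möbius image of $\gamma_{2,3}$.*

For $\alpha>2$, different Möbius images have different energies. Stereographic projection of $\gamma_{2,3}$ from $(0,1)$ gives a trefoil $\Gamma^{(3)}$ in $\mathbb R^3$ with threefold rotational symmetry. Projection from $(1,0)$ gives a trefoil $\Gamma^{(2)}$ with twofold symmetry. We scale both to length one and parametrize them by arclength.

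**Theorem 1.3.** *For $\alpha>2$ sufficiently close to $2$ there are smooth $S_\alpha$-critical trefoils $\Gamma^{(3)}_\alpha$ and $\Gamma^{(2)}_\alpha$, which converge uniformly to $\Gamma^{(3)}$ and $\Gamma^{(2)}$ as $\alpha\downarrow2$. The knot $\Gamma^{(3)}_\alpha$ is a local minimizer. The knot $\Gamma^{(2)}_\alpha$ is twofold symmetric and locally minimizing among knots with this symmetry, but it is unstable.*

Gilsbach and von der Mosel [GM] constructed two symmetric $S_\alpha$-critical knots in every torus knot class for $\alpha\in(2,3)$, and left their stability open. Blatt, Gilsbach, Reiter and von der Mosel [BGRM] extended the existence result to $\alpha=2$, and record the Kim–Kusner conjecture as unresolved. Minimizers of $E$ exist in all prime knot classes [FHW], but to our knowledge no explicit knotted curve had been proved to be a local minimizer. For numerical evidence see [KK, KS], and for the second variation at the circle see [He].

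Our starting point is the combination of convexity and Fourier series with which Abrams, Cantarella, Fu, Ghomi and Howard [ACFGH] proved the minimality of the circle. At $\gamma_{p,q}$, the only frequencies that can lower the energy lie outside the semigroup generated by $p$ and $q$. A count of signs, suggested by the light cone model of Möbius geometry (cf. [LO]), then reduces the stability of the trefoil to a single $2\times2$ matrix. Instability comes from pushing neighbouring strands to opposite sides of their torus.

**Remark 1.4.** We do not show that the exceptional set in Theorem 1.1 is empty, and we give no bound for it. The stability of $\gamma_{2,q}$ for $q\ge5$ and the global minimality of $\gamma_{2,3}$ remain open. We also do not identify the knots of Theorem 1.3 with the symmetric global minimizers of [GM].

Section 2 contains an exact expansion of the energy, and Section 3 decomposes the second variation. Theorems 1.2, 1.1 and 1.3 are proved in Sections 4, 5 and 6. The proofs use two finite numerical evaluations, one of algebraic numbers and one of explicit one-dimensional integrals. Both are in the appendix.

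## 2. An exact expansion of the energy

Let $\langle\cdot\rangle$ denote the mean over $u\in[-\pi,\pi]$, and $\langle\!\langle\cdot\rangle\!\rangle$ the mean over $(s,t)\in(\mathbb R/2\pi\mathbb Z)^2$, where $u=s-t$. Put
$$g_k(u)=2-2\cos ku,\qquad\text{so that}\quad g_k\le k^2g_1 .$$

The *normalization* of a closed curve $\gamma$ in $\mathbb S^3$ is obtained by scaling it to length $2\pi$ and parametrizing it by arclength, starting at the point corresponding to $\gamma(0)$. Thus a normalized curve $\Gamma$ has $|\Gamma'|=1$ and constant $|\Gamma|$.

The normalized torus knots are
$$\Gamma_0(t)=(\sqrt a\,e^{ipt},\sqrt b\,e^{iqt}),\qquad ap^2+bq^2=1 .$$
Their squared chord length is $g=ag_p+bg_q$, and their energy is $4\pi^2\langle g^{-1}-u^{-2}\rangle$. This is a strictly convex function on the segment $ap^2+bq^2=1$, $a,b>0$, and it tends to infinity at both ends. From now on $(a,b)$ is its minimizer, so that $\Gamma_0$ is the normalization of $\gamma_{p,q}$. Define
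$$w_k=w_{-k}:=\Big\langle\frac{k^2g-g_k}{g^2}\Big\rangle .$$

**Lemma 2.1.** *We have $w_0=w_p=w_q=0$, $w_1<0$, and $w_k\ge|k|^3/6-Ck^2$. If $k=ip+jq$ with integers $i,j\ge0$ and $i+j\ge2$, then $w_k>0$.*

*Proof.* Minimality of $(a,b)$ gives $w_p/p^2=w_q/q^2$, while $aw_p+bw_q=0$ by definition. So $w_p=w_q=0$.

Since $0\le g_1-g=O(u^4)$ and $g\neq g_1$, we have $w_1<0$ and
$$w_k\ge\big\langle(k^2g_1-g_k)/g_1^2\big\rangle-Ck^2=\tfrac16(|k|^3-|k|)-Ck^2 .$$

For $k=ip+jq$, the triangle and Cauchy–Schwarz inequalities give
$$g_k\le(i\sqrt{g_p}+j\sqrt{g_q})^2\le k\,(ig_p/p+jg_q/q),$$
and the two sides are not identical if $i+j\ge2$. Hence
$$w_k=w_k-k\Big(\frac{iw_p}p+\frac{jw_q}q\Big)=\Big\langle\frac{k(ig_p/p+jg_q/q)-g_k}{g^2}\Big\rangle>0.\qquad\Box$$

For $Y=\sum_k\hat Y_ke^{ikt}$ with values in $\mathbb C^2$, put $W(Y)=\sum_kw_k|\hat Y_k|^2$.

**Lemma 2.2.** *For a normalized curve $\Gamma$ with $G(s,t)=|\Gamma(s)-\Gamma(t)|^2$, we have in $(-\infty,\infty]$*
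$$\frac{E(\Gamma)-E(\Gamma_0)}{4\pi^2}=W(\Gamma-\Gamma_0)+\Big\langle\!\!\Big\langle\frac{(G-g)^2}{Gg^2}\Big\rangle\!\!\Big\rangle.\tag{2.1}$$

*Proof.* Start from
$$\frac1G-\frac1g=\frac{g-G}{g^2}+\frac{(G-g)^2}{Gg^2}.$$
For fixed $u$, the mean of $G(t+u,t)$ over $t$ is $\sum|\hat\Gamma_k|^2g_k(u)$. Since $\sum k^2|\hat\Gamma_k|^2=1$, the first term on the right has mean $\sum|\hat\Gamma_k|^2(k^2g-g_k)/g^2$.

We may integrate this sum term by term in $u$, because $(k^2g-g_k)/g^2\ge-Ck^2$. The result is $W(\Gamma)$, which equals $W(\Gamma-\Gamma_0)$ since $w_p=w_q=0$. $\Box$

Let $\mathcal X$ be the space of $Y\in W^{1,2}$ satisfying the linearized constraints
$$\Gamma_0\cdot Y=\text{const},\qquad\Gamma_0'\cdot Y'=0 .$$
For $Y\in\mathcal X$ set
$$D_Y(s,t)=2(\Gamma_0(s)-\Gamma_0(t))\cdot(Y(s)-Y(t)),\qquad H(Y)=W(Y)+\langle\!\langle D_Y^2/g^3\rangle\!\rangle .$$

A smooth family $\Gamma_\epsilon$ of normalized curves has $G_\epsilon-g=O(\epsilon u^4)$. If its velocity at $\epsilon=0$ is $Y$, then (2.1) gives
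$$E(\Gamma_\epsilon)=E(\Gamma_0)+4\pi^2\epsilon^2H(Y)+o(\epsilon^2).$$
Every smooth $Y\in\mathcal X$ is such a velocity: normalize $(\Gamma_0+\epsilon Y)/|\Gamma_0+\epsilon Y|$. So $\Gamma_0$ is critical, and $H$ is a positive multiple of its second variation.

## 3. The second variation

Write $Y=(e^{ipt}f_1/\sqrt a,\ e^{iqt}f_2/\sqrt b)$. For $m\ge1$ collect the Fourier coefficients
$$z=\big(\hat f_1(m),\ \overline{\hat f_1(-m)},\ \hat f_2(m),\ \overline{\hat f_2(-m)}\big).$$
At frequency $m$ the constraints say $\sigma(z)=\ell(z)=0$, where
$$\sigma(z)=z_1+z_2+z_3+z_4,$$
$$\ell(z)=p(p+m)z_1+p(p-m)z_2+q(q+m)z_3+q(q-m)z_4 .$$
With $s=\tau+u/2$ and $t=\tau-u/2$, the coefficient of $e^{im\tau}$ in $D_Y$ is $-2h_z(u)$, where
$$h_z=z_1\cos(p+\tfrac m2)u+z_2\cos(p-\tfrac m2)u+z_3\cos(q+\tfrac m2)u+z_4\cos(q-\tfrac m2)u-\sigma(z)\cos\tfrac m2u .$$

It is useful to drop the constraint $\sigma=0$. On the three-dimensional space $Z_m=\{z\in\mathbb R^4:\ell(z)=0\}$ we have $h_z=O(u^4)$. There we define
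$$W_m(z)=\frac{w_{p+m}z_1^2+w_{p-m}z_2^2}a+\frac{w_{q+m}z_3^2+w_{q-m}z_4^2}b-\frac{w_m\,\sigma(z)^2}{2(a+b)},$$
$$J_m(z)=8\langle h_z^2/g^3\rangle,\qquad H_m=W_m+J_m .$$
The last term of $W_m$ represents the time coordinate of the light cone model.

By Parseval's identity, $H(Y)$ is the sum over $m\ge1$ of the terms $H_m(\operatorname{Re}z)+H_m(\operatorname{Im}z)$, plus the contribution
$$4\big\langle(g_p\operatorname{Re}\hat f_1(0)+g_q\operatorname{Re}\hat f_2(0))^2/g^3\big\rangle\tag{3.1}$$
of frequency zero.

The next lemma expresses invariance under reparametrization.

**Lemma 3.1.** *The vector $n=(a(p-m),-a(p+m),b(q-m),-b(q+m))$ lies in $Z_m$. It satisfies $\sigma(n)\ne0$, $J_m(n)>0$, and $H_m(z,n)=0$ for all $z\in Z_m$.*

*Proof.* Directly, $\ell(n)=0$, $\sigma(n)=-2m(a+b)$, and
$$h_n=mg\cos\tfrac{mu}2-g'\sin\tfrac{mu}2 .$$
This is not identically zero, because $g$ is not a multiple of $g_m$. Integration by parts gives
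$$J_m(z,n)=\Big\langle\frac{6m\,h_z\cos\frac{mu}2-4h_z'\sin\frac{mu}2}{g^2}\Big\rangle .$$

The numerator is a cosine polynomial $\sum c_k\cos ku$ of order $O(u^4)$. Hence $\sum c_k=\sum k^2c_k=0$, and the mean equals $\frac12\sum c_kw_k$. Up to terms of frequency $0$, $p$ or $q$, which contribute nothing, the numerator is
$$2(m-p)z_1\cos(p+m)u+2(m+p)z_2\cos(p-m)u$$
$$+\,2(m-q)z_3\cos(q+m)u+2(m+q)z_4\cos(q-m)u-2m\sigma(z)\cos mu .$$
Therefore $J_m(z,n)=-W_m(z,n)$. $\Box$

Adding a multiple of $n$ thus restores $\sigma=0$ without changing $H_m$. In particular, *$\gamma_{p,q}$ is unstable as soon as $H_m(z)<0$ for some $m$ and some $z\in Z_m$.* For the opposite conclusion we have the following criterion.

**Corollary 3.2.** *Suppose that at most one of the five numbers $w_{p+m}$, $w_{p-m}$, $w_{q+m}$, $w_{q-m}$, $-w_m$ is negative. Then $H_m\ge0$, and $H_m(z)=0$ implies $z\in\mathbb Rn+\{z':h_{z'}\equiv0\}$.*

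*Proof.* Write $z=z'+\lambda n$ with $J_m(z',n)=0$. By Lemma 3.1, $W_m(z',n)=0$ and $W_m(n)=-J_m(n)<0$. The form $W_m$ has index at most one, so $W_m(z')\ge0$. Hence $H_m(z)=H_m(z')\ge J_m(z')$. $\Box$

## 4. The stable trefoil

In this section $(p,q)=(2,3)$. For a Möbius transformation $T$ of $\mathbb S^3$, let $\Gamma_0^T$ be the normalization of $T\gamma_{2,3}$. Let $\mathcal N\subset\mathcal X$ be the image of the differential of $T\mapsto\Gamma_0^T$ at the identity.

**Lemma 4.1.** *This differential is injective, so that $\dim\mathcal N=10$. On $\mathcal X$ we have $H\ge0$, with equality exactly on $\mathcal N$.*

*Proof.* An infinitesimal Möbius transformation has the form $\xi(x)=v-(v\cdot x)x+\Omega x$ with $\Omega$ skew-symmetric. If $\xi$ is in the kernel of the differential, then it is tangent to $\gamma_{2,3}$ and vanishes at $\gamma_{2,3}(0)$.

Consider its component along the normal $(r_2e^{2it},-r_1e^{3it})$ of the torus. The vector $v$ contributes the frequencies $2$ and $3$, and the off-diagonal block of $\Omega$ contributes the frequencies $1$ and $5$. Hence both vanish. The remaining field rotates the two factors of $\mathbb C^2$ separately, and it is zero because it vanishes at $\gamma_{2,3}(0)$. This proves injectivity. By Möbius invariance, $H=0$ on $\mathcal N$.

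By Lemma 2.1, $w_k<0$ only for $k=\pm1$, and $w_k>0$ exactly for $|k|\ge4$. So the negative numbers in Corollary 3.2 are:

- $w_{2-m}$ for $m=1,3$;
- $w_{3-m}$ for $m=2,4$;
- $-w_m$ for $m\ge4$.

The corollary therefore applies to every $m\ne4$. For $m=4$, Lemma A.1 shows that $H_4$ is positive on $Z_4\setminus\mathbb Rn$. Hence $H\ge0$.

The five frequencies occurring in $h_z$ have distinct absolute values unless $m\in\{1,2,3,5\}$. In each of these four cases exactly two coincide, so $\{z:h_z\equiv0\}$ has dimension at most one. Counting real and imaginary parts, these cases contribute at most eight dimensions to the null space of $H$. By (3.1), frequency zero contributes two. The null space has dimension at most ten and therefore equals $\mathcal N$. $\Box$

**Lemma 4.2.** *If curves $\gamma_j$ in $\mathbb S^3$ have bounded energy and converge uniformly to a nonconstant curve $\gamma$, then their normalizations converge in $W^{1,2}$ to that of $\gamma$.*

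*Proof.* The lengths are bounded below, so the normalizations $\Gamma_j$ are uniformly bounded. By (2.1) and Lemma 2.1 they are bounded in $W^{3/2,2}$. Thus every subsequence has a further subsequence converging in $W^{1,2}$, and hence uniformly, to a normalized curve $\Gamma$.

The paths $\gamma$ and $\Gamma/|\Gamma|$ have Fréchet distance zero, so they have the same arclength parametrization. $\Box$

*Proof of Theorem 1.2.* The first assertion is Lemma 4.1. For the second it suffices to prove:

$(\ast)$ *If $\gamma_j\to\gamma_{2,3}$ uniformly and $E(\gamma_j)\le E(\gamma_{2,3})$, then there are Möbius transformations $T_j\to\mathrm{id}$ such that $T_j\gamma_j$ has normalization $\Gamma_0$ for all large $j$.*

Let $\Gamma_j^T$ be the normalization of $T\gamma_j$, and let $\Pi$ be the $L^2$-projection onto $\mathcal N$. By Lemma 4.2, the maps $T\mapsto\Pi(\Gamma_j^T-\Gamma_0)$ are continuous and converge locally uniformly to $T\mapsto\Pi(\Gamma_0^T-\Gamma_0)$. The limit map is a local diffeomorphism at the identity. By Brouwer degree there are $T_j\to\mathrm{id}$ such that $Y_j=\Gamma_j^{T_j}-\Gamma_0$ is orthogonal to $\mathcal N$. Moreover $\delta_j:=\|Y_j\|_{W^{1,2}}\to0$.

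Suppose that $\delta_j>0$ along a subsequence. Put $U_j=Y_j/\delta_j$, and let $G_j$ be the squared chord length of $\Gamma_j^{T_j}$. By (2.1),
$$W(U_j)+\Big\langle\!\!\Big\langle\frac{(G_j-g)^2}{\delta_j^2G_jg^2}\Big\rangle\!\!\Big\rangle\le0 .$$
So $U_j$ is bounded in $W^{3/2,2}$, and a subsequence converges in $W^{1,2}$ to some $U\neq0$ orthogonal to $\mathcal N$. The identities
$$2\Gamma_0'\cdot U_j'+\delta_j|U_j'|^2=0,\qquad 2\Gamma_0\cdot U_j+\delta_j|U_j|^2=\text{const}$$
show that $U\in\mathcal X$.

Since $(G_j-g)/\delta_j\to D_U$ pointwise, Fatou's lemma gives $H(U)\le0$. This contradicts Lemma 4.1. $\Box$

## 5. Unstable torus knots

Put
$$A=ap^2,\quad B=bq^2,\quad P=g_p/p^2,\quad Q=g_q/q^2,\quad\Lambda=Aq^2+Bp^2\le q^2 .$$
Then $A+B=1$ and $g=AP+BQ$. The parameter $A$ minimizes $\mu(A)=\langle g^{-1}-u^{-2}\rangle$, so
$$\langle(P-Q)/g^2\rangle=0.\tag{5.1}$$

**Lemma 5.1.** *The knot $\gamma_{p,q}$ is unstable if, for some $m\ge1$,*
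$$K_m:=\Big\langle\frac{m^2g-g_m}{g^2}+\Lambda\Big[\frac{g_m}2\,\frac{BP+AQ}{g^2}+(4-g_m)\frac{AB(P-Q)^2}{g^3}\Big]\Big\rangle<0 .$$

*Proof.* Take $z=(p^{-2},p^{-2},-q^{-2},-q^{-2})\in Z_m$, which describes a wave normal to the torus. Then $h_z=(Q-P)\cos\frac{mu}2$, so
$$J_m(z)=2\langle(4-g_m)(P-Q)^2/g^3\rangle .$$
From $g_{p+m}+g_{p-m}=2g_p+2g_m-g_pg_m$ we get $w_{p+m}+w_{p-m}=2w_m+\langle g_pg_m/g^2\rangle$, and likewise for $q$. Also
$$\frac1{ap^4}+\frac1{bq^4}-\frac{(p^{-2}-q^{-2})^2}{a+b}=\frac1{AB\Lambda}.$$
Together these give $H_m(z)=2K_m/(AB\Lambda)$. $\Box$

Since $(BP+AQ)g=AB(P-Q)^2+PQ$, the square bracket in $K_m$ is at most
$$4\,\frac{BP+AQ}{g^2}=\frac4g+4(B-A)\frac{P-Q}{g^2}.\tag{5.2}$$

We divide the circle of differences $u$ into $p$ *strands*
$$u=\frac{2\pi k}p+\frac tq,\qquad|t|\le\frac{\pi q}p,\qquad k=0,\dots,p-1 .$$
The offset $\theta=2\pi qk/p$ of a strand runs through all the values $\theta_j=2\pi j/p$ modulo $2\pi$. On a strand,
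$$4t^2/\pi^2\le q^2P\le t^2,\qquad q^2Q=s_\theta(t)^2,\qquad s_\theta(t):=2\sin\tfrac{t+\theta}2.\tag{5.3}$$

For $0<\theta\le\pi$ and $\delta=2\sin(\theta/2)$ we have
$$\int_{\mathbb R}\frac{dt}{t^2+s_\theta^2}\le\frac{3+\pi/2}{\delta}.\tag{5.4}$$
Indeed, the range $|t|\ge\delta$ contributes at most $2/\delta$. On $[-\delta,0]$ we have $s_\theta\ge\delta-|t|$, which contributes at most $\pi/(2\delta)$. On $[0,\delta]$ we have $s_\theta\ge\delta\cos(t/2)$ and hence $t^2+s_\theta^2\ge\delta^2$, which contributes at most $1/\delta$.

**Lemma 5.2.** *There is $p_0$ such that $\gamma_{p,q}$ is unstable whenever $p_0\le p<q$.*

*Proof.* In this proof $c$ and $C$ are absolute positive constants. Let $1\le m\le q$, and let $\chi$ be the indicator function of $\{|u|>1/q\}$.

For $|u|\le1/q$, each of $P$, $Q$, $g$ and $g_m/m^2$ is comparable to $u^2$ and equals $u^2+O(q^2u^4)$. So this range contributes $O(q^3)$ to $K_m$, and (5.1) gives $\langle\chi(P-Q)/g^2\rangle=O(q)$. With (5.2) we obtain
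$$K_m\le Cq^3+5q^2\langle\chi/g\rangle-\langle\chi g_m/g^2\rangle .$$

By minimality of $A$, we have $\langle\chi/g\rangle\le\mu(\tfrac12)+Cq$. The strand $k=0$ contributes at most $Cq$ to $\mu(\frac12)$. By (5.3) and (5.4), every other strand contributes at most $Cpq$. Hence $\langle\chi/g\rangle\le Cp^2q$.

On the strand with offset $2\pi/p$ we have $g\le C(pq)^{-2}$ for $|t|\le1/p$. Hence $\langle\chi/g^2\rangle\ge c(pq)^3$. Finally, $q^{-1}\sum_{m=1}^qg_m(u)\ge c$ for $1/q\le|u|\le\pi$. Averaging over $m$ gives
$$\min_mK_m\le(Cp^2-cp^3)\,q^3 ,$$
which is negative for large $p$. $\Box$

It remains to let $q\to\infty$ with $p$ fixed. The knot then resembles a rope of $p$ helices. Write $s_j=s_{\theta_j}$ and $G_j=At^2+Bs_j^2$, and set
$$\mathcal M(A)=\int_{\mathbb R}\Big(\frac1{G_0}-\frac1{t^2}\Big)dt+\sum_{j=1}^{p-1}\int_{\mathbb R}\frac{dt}{G_j}.$$
This function is strictly convex on $(0,1)$ and tends to infinity at both ends. Its minimizer is characterized by
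$$\sum_{j=0}^{p-1}\int_{\mathbb R}\frac{t^2-s_j^2}{G_j^2}\,dt=0.\tag{5.5}$$
At this minimizer, and with $\lambda_j=2-2\cos(\lfloor p/2\rfloor\theta_j)$, define
$$\mathcal K_p=\sum_{j=0}^{p-1}\int_{\mathbb R}\Big(-\frac{\lambda_j}{G_j^2}+\frac{\lambda_jA(Bt^2+As_j^2)}{2G_j^2}+\frac{(4-\lambda_j)A^2B(t^2-s_j^2)^2}{G_j^3}\Big)dt .$$

**Lemma 5.3.** *If $\mathcal K_p<0$, then $\gamma_{p,q}$ is unstable for all sufficiently large $q$.*

*Proof.* On each strand $q^2P\to t^2$. By (5.3) and dominated convergence, $2\pi\mu/q\to\mathcal M$ pointwise on $(0,1)$. These functions are convex, so their minimizers converge to that of $\mathcal M$.

Choose $1\le m<p$ with $m\equiv\lfloor p/2\rfloor q\pmod p$. Then $g_m\to\lambda_j$ on the strand with offset $\theta_j$, and $\Lambda/q^2\to A$.

On the strand $j=0$, the first two terms of $K_m$ contribute $O(q^2)$. On the other strands, the term $m^2/g$ contributes $O(q)$. All remaining integrands, divided by $q^4$, converge pointwise in $t$ and are bounded by $C_p/(1+t^2)$. Hence $2\pi K_m/q^3\to\mathcal K_p$, and Lemma 5.1 applies. $\Box$

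**Lemma 5.4.** *We have $\mathcal K_p<0$ for every $p\ge3$.*

*Proof.* The cases $p=3,4,5$ are Lemma A.2. Let $p\ge6$.

For $j\ne0$, as in (5.2), the two positive terms of the integrand add up to at most
$$\frac{4A}{G_j}+4A(B-A)\frac{t^2-s_j^2}{G_j^2}.$$
For $j=0$ we have $\lambda_0=0$ and $0\le t^2-s_0^2\le G_0/A$, so the integrand is at most $4AB(t^2-s_0^2)/G_0^2$.

Subtract $4A(B-A)$ times (5.5), and keep only the negative terms with $j=1$ and $j=p-1$. Using $G_0\ge At^2$ and $\int_{\mathbb R}(t^2-s_0^2)t^{-4}dt=\pi/3$, we find
$$\mathcal K_p\le-2\lambda_1\int_{\mathbb R}\frac{dt}{G_1^2}+4A\,\mathcal M(\tfrac12)+\frac{4\pi}3 .$$

From $s_1^2\le(t+\theta_1)^2$ we get
$$2\int_{\mathbb R}\frac{dt}{G_1^2}\ge\frac{p^3}{8\pi^2(AB)^{3/2}}.$$
For $p\ge6$ we have $2\sin(\pi/p)\ge6/p$ and $2\sin(2\pi/p)\ge10/p$. So (5.4) gives
$$\mathcal M(\tfrac12)\le\frac\pi3+(6+\pi)\Big(\frac p3+\frac{p(p-3)}{10}\Big)\le1.05+0.97p^2 .$$
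Since $4A^{5/2}B^{3/2}\le0.284$ and $(AB)^{3/2}\le1/8$,
$$(AB)^{3/2}\mathcal K_p\le-\frac{\lambda_1p^3}{8\pi^2}+0.276p^2+0.83\le\Big(0.3-\frac{\lambda_1p}{8\pi^2}\Big)p^2 .$$

Here $\lambda_1=4$ for even $p$, and $\lambda_1=4\cos^2\frac\pi{2p}>3.8$ for odd $p\ge7$. In both cases $\lambda_1p\ge24>2.4\pi^2$. $\Box$

*Proof of Theorem 1.1.* Lemma 5.2 leaves only finitely many values of $p$. For each of them, Lemmas 5.3 and 5.4 leave only finitely many values of $q$. $\Box$

## 6. Trefoils for O'Hara's energies

Put $\eta=\alpha-2$ and $E_*=E(\gamma_{2,3})$. For an arclength parametrized curve $\Gamma$ of length one, with intrinsic distance $d$, the integrand of $E_\alpha$ is
$$\nu_\alpha(s,t)=\alpha\int_{|\Gamma(s)-\Gamma(t)|}^{d(s,t)}r^{-\alpha-1}dr .$$
Because $r<1$, this is increasing and convex in $\alpha$. Hence
$$E_\alpha(\Gamma)\ge E(\Gamma)+\eta\Psi(\Gamma),\qquad\Psi(\Gamma):=\iint\partial_\alpha\nu_\alpha\big|_{\alpha=2}\ge0.\tag{6.1}$$
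For a fixed smooth knot, equality holds up to $O(\eta^2)$. By Fatou's lemma, $\Psi$ is lower semicontinuous under uniform convergence of such curves. We extend $\Psi$ to curves of any length by scale invariance.

**Lemma 6.1.** *Let $\Gamma$ be a smooth arclength parametrized knot of length one in $\mathbb R^n$, and let $T$ be a Möbius transformation with $\infty\notin T\Gamma$. Put $\varphi=|T'|\circ\Gamma$, $\psi=\varphi^{-\eta/2}$ and $c_\alpha=2^\alpha/(\alpha-1)$. Then*
$$S_\alpha(T\Gamma)=c_\alpha+\Big(\int\varphi\Big)^\eta\Big(\iint\psi(s)\psi(t)\nu_\alpha-c_\alpha\int\psi^2-\frac12\iint\frac{(\psi(s)-\psi(t))^2}{d^\alpha}\Big).$$

*Proof.* The first term of the integrand of $E_\alpha(T\Gamma)$ is $\psi(s)\psi(t)|\Gamma(s)-\Gamma(t)|^{-\alpha}$. The subtracted intrinsic term has integral
$$\frac{2\epsilon^{1-\alpha}}{\alpha-1}\int\psi^2-c_\alpha\Big(\int\varphi\Big)^{-\eta}+O(\epsilon^{3-\alpha})$$
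over $\{d>\epsilon\}$. Over the same set, $\psi(s)^2d^{-\alpha}$ has integral $\big(\frac{2\epsilon^{1-\alpha}}{\alpha-1}-c_\alpha\big)\int\psi^2$. Add and subtract this term, symmetrize in $s$ and $t$, and let $\epsilon\to0$. $\Box$

Let $\pi_x$ be stereographic projection from $x\in\mathbb S^3$. For $\gamma_{2,3}$, the density $\nu_\alpha$ depends only on $s-t$. Differentiating Lemma 6.1 at $\eta=0$ therefore gives
$$\Psi(\pi_x\gamma_{2,3})=\text{const}+(E_*-4)\,\Phi(x),\tag{6.2}$$
$$\Phi(x)=\log\Big\langle\frac1{1-x\cdot\gamma_{2,3}}\Big\rangle+\big\langle\log(1-x\cdot\gamma_{2,3})\big\rangle .$$
The function $\Phi$ is invariant under the circle action $(x_1,x_2)\mapsto(e^{2i\tau}x_1,e^{3i\tau}x_2)$.

**Lemma 6.2.** *Near the circle $\{x_1=0\}$, the function $\Phi$ attains its minimum exactly on that circle. At $(1,0)$ it has negative second derivative in some direction.*

*Proof.* We expand to second order in $\rho$, using
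$$\Big\langle\frac{\cos nu}{\lambda-r\cos u}\Big\rangle=\frac1{\sqrt{\lambda^2-r^2}}\Big(\frac{\lambda-\sqrt{\lambda^2-r^2}}r\Big)^n$$
and its first two derivatives in $\lambda$. With $\zeta=\sqrt{(1-r_2)/(1+r_2)}$ this gives
$$\Phi(\rho e^{i\theta},\sqrt{1-\rho^2})-\Phi(0,1)=\frac{\rho^2}{4r_1^2}\,(r_2^2+r_1)+O(\rho^3),$$
$$\Phi(\sqrt{1-\rho^2},\rho e^{i\theta})-\Phi(1,0)=\frac{\rho^2}{4r_2^2}\Big(r_1^2+r_2+\zeta^3(1+r_2)(3+5r_2)\cos2\theta\Big)+O(\rho^3).$$
The extra term in the second line arises because $\cos^2(3t-\theta)$ contains the third harmonic of $\cos2t$.

Appendix A gives $r_2=0.474\ldots$. For $\theta=\pi/2$, the last bracket is therefore less than $1.26-1.68<0$. $\Box$

*Proof of Theorem 1.3.* Fix a small $\delta>0$. Minimize $E_\alpha$ among arclength parametrized trefoils of length one at uniform distance at most $\delta$ from $\Gamma^{(3)}$. A minimizer $\Gamma_\alpha$ exists by the direct method, since bounded $E_\alpha$ gives compactness in $C^1$ with embedded limits; see [Bl] and [GM, Section 4].

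By Theorem 1.2, all competitors have $E\ge E_*$. So (6.1) gives
$$E_*+\eta\Psi(\Gamma_\alpha)\le E_\alpha(\Gamma_\alpha)\le E_*+\eta\Psi(\Gamma^{(3)})+O(\eta^2).$$
Bounded Möbius energy gives a bound in $W^{3/2,2}$ [Bl]. Hence every subsequential limit $\Gamma$ as $\alpha\downarrow2$ has unit speed. It satisfies $E(\Gamma)\le E_*$ and $\Psi(\Gamma)\le\Psi(\Gamma^{(3)})$.

By $(\ast)$, $\Gamma$ is similar to $\pi_x\gamma_{2,3}$, with $x$ as close to $(0,1)$ as we wish if $\delta$ is small. By (6.2) and Lemma 6.2, $x_1=0$, so $\Gamma$ is congruent to $\Gamma^{(3)}$.

After rigid motions and parameter shifts, the minimizers therefore converge to $\Gamma^{(3)}$. The distance constraint is then inactive, and they are local minimizers $\Gamma^{(3)}_\alpha$ of $S_\alpha$. They are smooth, as are all arclength parametrized critical knots [BR].

Next, repeat the minimization near $\Gamma^{(2)}$ among curves with $\Gamma(s+\frac12)=R\Gamma(s)$. Here $R$ is the half-turn corresponding to $(x_1,x_2)\mapsto(x_1,-x_2)$. Every limit is again the projection of $T\gamma_{2,3}$ with $T$ close to the identity.

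The involution $T^{-1}RT$ preserves $\gamma_{2,3}$ and is close to $R$. By the proof of Lemma 4.1, such a symmetry belongs to the circle action, and so it equals $R$. Thus $T$ preserves the fixed circle $\{x_2=0\}$. The circle action is transitive there, so the limit is congruent to $\Gamma^{(2)}$ by a motion commuting with $R$.

As before, we obtain local minimizers $\Gamma^{(2)}_\alpha\to\Gamma^{(2)}$ within the symmetric class, with $E_\alpha(\Gamma^{(2)}_\alpha)\to E_*$. They are critical by symmetric criticality [Pa, GM], and hence smooth.

To see that they are unstable, put $x_\rho=(\sqrt{1-\rho^2},i\rho)$. Let $T_\rho$ be the smooth family of Möbius transformations that changes the projection point from $x_0$ to $x_\rho$. The densities $\nu_\alpha$ of $\Gamma^{(2)}_\alpha$ converge pointwise and their integrals converge, so they converge in $L^1$. The last integral in Lemma 6.1 is $O(\eta^2)$, together with its derivatives in $\rho$. That lemma and (6.2) now show that
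$$\frac{S_\alpha(T_\rho\Gamma^{(2)}_\alpha)-S_\alpha(\Gamma^{(2)}_\alpha)}\eta\longrightarrow(E_*-4)\big(\Phi(x_\rho)-\Phi(x_0)\big)$$
in $C^2$ near $\rho=0$. By Lemma 6.2, the second derivative at $\rho=0$ is negative for $\alpha$ close to $2$. $\Box$

## Appendix A. Two numerical evaluations

**Lemma A.1.** *For $(p,q)=(2,3)$, the form $H_4$ is positive on $Z_4\setminus\mathbb Rn$.*

*Proof.* Put
$$y=2+2\cos u,\qquad c=a/b-2,\qquad F=y^2+cy+1 .$$
Then $g_1=4-y$, $g_2=g_1y$, $g_3=g_1(y-1)^2$ and $g=b\,g_1F$.

*The critical parameter.* Let $v=\sqrt{17+4c}$ and $\omega=v\sqrt{(v-3)(v+5)}$. Partial fractions and $\langle(y+\lambda)^{-1}\rangle=(\lambda^2+4\lambda)^{-1/2}$ give
$$\langle1/F\rangle=\frac{v+1}\omega,\qquad\langle y/F\rangle=\frac4\omega.\tag{A.1}$$
As in the residue calculation of [KK], it follows that
$$E(\Gamma_0)=4+4\pi^2\Big\langle\frac{y+4+c}F\Big\rangle=4+\pi^2\,\frac{v^3+v^2-v+15}\omega .$$
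This is stationary when
$$v^5+3v^4-28v^3-44v^2-45v+225=0 .$$
The polynomial changes sign between $4.77471$ and $4.77472$. Hence $c\approx1.44948$ and $r_2=(c+3)^{-1/2}=0.474\ldots$.

*The moments.* Define
$$M_k=\frac{\langle y^k/F^2\rangle}{\langle1/F^2\rangle},\qquad C_k=\frac{\langle y^k/F^3\rangle}{\langle1/F^2\rangle}.$$
Equation (5.1) says $M_1=1/4$.

Integration by parts gives $\langle y(4-y)f'(y)+(2-y)f(y)\rangle=0$ for smooth $f$. We apply this to $f=1/F$, $1/F^2$ and $y/F^2$, and use
$$C_{k+2}+cC_{k+1}+C_k=M_k .$$
This yields
$$M_3=6M_2+\tfrac c2-\tfrac74,$$
$$(8+c)C_2+(4c+2)C_1=\tfrac{11}8,\qquad(8+c)C_3+(4c+2)C_2=\tfrac34+M_2 .$$
From (A.1) we also have
$$(v+1)(M_3+cM_2+\tfrac14)=4(M_2+\tfrac c4+1),$$
$$(v+1)\big(M_4+2cM_3+(c^2+2)M_2+\tfrac c2+1\big)=\omega\,(M_2+\tfrac c4+1).$$
These linear equations determine the moments. To four decimals they are:

| $M_2$ | $M_3$ | $M_4$ | $C_0$ | $C_1$ | $C_2$ | $C_3$ | $C_4$ | $C_5$ |
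|---|---|---|---|---|---|---|---|---|
| 0.2544 | 0.5011 | 1.3469 | 0.7864 | 0.1090 | 0.0555 | 0.0605 | 0.1112 | 0.2795 |

*The matrix.* Since $w_2=0$, we have $w_k=\langle(k^2g_2/4-g_k)/g^2\rangle$. Up to the common factor $b^{-2}\langle F^{-2}\rangle$, this gives
$$w_1=-\tfrac14,\qquad w_4=M_2,\qquad w_6=6M_2-4M_3+M_4 .$$

The vectors $e=(1,3,0,0)$ and $f=(0,-3,0,4)$ span a complement of $n$ in $Z_4$. They satisfy
$$\sigma(e)=4,\quad h_e=\tfrac12g_1^2y^2,\qquad\sigma(f)=1,\quad h_f=-\tfrac12g_1^2 .$$
Up to the factor $b^{-3}\langle F^{-2}\rangle$, and with errors below $0.005$,
$$H_4(e,e)=\frac{6M_2-4M_3+M_4}{c+2}-\frac{8M_2}{c+3}+8C_4-2C_5\approx0.125,$$
$$H_4(e,f)=-\frac{2M_2}{c+3}-8C_2+2C_3\approx-0.438,$$
$$H_4(f,f)=-4-\frac{M_2}{2(c+3)}+8C_0-2C_1\approx2.045 .$$
Since $0.12\cdot2.04>0.443^2$, this matrix is positive definite. $\Box$

**Lemma A.2.** *We have $\mathcal K_p<0$ for $p=3,4,5$.*

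*Proof.* Write $A=(19+11\tau)/30$ and
$$D_\tau=\tfrac{30}{11}(At^2+Bs_\theta^2)=(\tfrac{19}{11}+\tau)t^2+(1-\tau)s_\theta^2 .$$
Let $I$, $U$, $S$, $J$ be the integrals over $\mathbb R$ of
$$\frac1{D_\tau^2},\qquad\frac{t^2}{D_\tau^2},\qquad\frac{s_\theta^2}{D_\tau^2},\qquad\frac{(t^2-s_\theta^2)^2}{D_\tau^3}.$$
They are even in $\theta$. For $\theta=0$, only $J$ and the combined integral $U-S$ occur.

*The integrals at $\tau=0$.* For $\theta=0$ we have $U-S\approx0.254$ and $J\approx0.101$. The other values are:

| $\theta$ | $I$ | $U$ | $S$ | $J$ |
|---|---|---|---|---|
| $2\pi/5$ | 1.09 | 0.72 | 0.96 | 0.80 |
| $\pi/2$ | 0.61 | 0.62 | 0.80 | 0.68 |
| $2\pi/3$ | 0.313 | 0.522 | 0.649 | 0.564 |
| $4\pi/5$ | 0.23 | 0.48 | 0.59 | 0.52 |
| $\pi$ | 0.19 | 0.46 | 0.56 | 0.50 |

We use the three-digit values with tolerance $0.002$ and the others with tolerance $0.01$.

Checking these values reduces to finite sums. If $f$ is analytic and decays in the strip $|\operatorname{Im}t|\le0.4$, with $\int|f(x+iy)|\,dx\le M$ there, then the trapezoidal rule with step $1/5$ has error at most $2M/(e^{4\pi}-1)$ [TW, Theorem 5.1].

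For the angles in the table, $D_0(x)\ge\frac{19}{30}\cdot4\sin^2(\theta/2)>0.87$ on the real line. In the strip it follows that
$$|D_0(x+iy)|\ge D_0(x)-0.44\ge0.49D_0(x),\qquad|t^2|+|s_\theta^2|\le1.38D_0(x).$$
With (5.4), this allows $M=64$. For $\theta=0$ the same $M$ works, because $|D_0|\ge0.7|t|^2$ and $|t^2-s_0^2|\le\min\{0.1|t|^4,2.1|t|^2\}$ in the strip. So the quadrature error is below $0.0005$. The inequalities $0\le s_\theta^2\le4$ enclose the contribution of all nodes with $|t|>15$ in an interval of length below $0.001$.

*Locating the minimizer.* Equation (5.5) reads
$$e(\tau):=\sum_j(U-S)(\theta_j)=0,\qquad\text{and}\quad e'(\tau)=-2\sum_jJ(\theta_j).$$
The quotient $D_\tau/D_0$ lies between $1-\tau$ and $1+11\tau/19$. On the following intervals it lies in $[\kappa_-,\kappa_+]$.

| $p$ | interval for $\tau$ | $\kappa_-$ | $\kappa_+$ | range of $e(0)$ | $\sum_jJ$ at $\tau=0$ |
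|---|---|---|---|---|---|
| 3 | $[-0.005,0.005]$ | 0.995 | 1.005 | $[-0.01,0.01]$ | $\ge1.22$ |
| 4 | $[-1/8,0]$ | 0.927 | 1.125 | $[-0.27,0]$ | $\ge1.92$ |
| 5 | $[-1/6,0]$ | 0.903 | 1.167 | $[-0.53,0]$ | $\ge2.69$ |

On each interval, $-e'$ is at least $2\kappa_+^{-3}$ times the last entry of the row. Hence the interval contains the zero of $e$.

*The sign.* Up to the factor $(30/11)^2$,
$$\mathcal K_p=\sum_j\Big(-\lambda_jI+\tfrac12\lambda_j(AB\,U+A^2S)+(4-\lambda_j)A^2(1-\tau)J\Big)(\theta_j).$$
The nonzero $\lambda_j$ are as follows:

- for $p=3$, $\lambda_{\pm1}=3$;
- for $p=4$, $\lambda_{\pm1}=4$;
- for $p=5$, $\lambda_{\pm1}=(5+\sqrt5)/2$ and $\lambda_{\pm2}=(5-\sqrt5)/2$.

On all three intervals $A^2(1-\tau)\le0.402$. For $p=3$ we have $AB\le0.233$ and $A^2\le0.404$. For $p=4,5$ we have $AB\le0.25$ and $A^2\le0.402$. Inserting the tabulated values with their tolerances gives
$$p=3:\qquad-1.866\,\kappa_+^{-2}+1.156\,\kappa_-^{-2}+0.621\,\kappa_-^{-3}<-0.04,$$
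$$p=4:\qquad-4.80\,\kappa_+^{-2}+1.94\,\kappa_-^{-2}+0.99\,\kappa_-^{-3}<-0.2,$$
$$p=5:\qquad-8.42\,\kappa_+^{-2}+2.58\,\kappa_-^{-2}+1.54\,\kappa_-^{-3}<-0.9$$
as upper bounds for the sum. $\Box$
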